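\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Lauchli}{L\"auchli}
\newcommand{\Wazewski}{Wa\.{z}ewski}
\DeclareMathOperator{\BRD}{BRD}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\ran}{ran}

\title{Exact big Ramsey degrees of the homogeneous pseudotrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the big Ramsey degree of every finite substructure of every pseudotree $\Psi_P$, $P\sse\{3,4,\dots,\om\}$, associated with a generalized \Wazewski\ dendrite. Apart from singletons, the degree is finite exactly when the substructure is a chain and $P$ is finite, and we give a formula for it. In the two-branching pseudotree the chains have degrees $1,7,157,7927,\dots$, and in the infinitely branching pseudotree they have degrees $1,9,377,\dots$. For these two pseudotrees we also prove an optimal Ramsey theorem for all finite substructures, including those of infinite degree, and construct topological Ramsey spaces of subcopies.
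\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper computes all big Ramsey degrees of a family of ultrahomogeneous structures in which finite and infinite degrees occur side by side.

By Ramsey's theorem, a finite coloring of the $n$-element subsets of $\om$ is constant on the $n$-element subsets of some infinite set. Sierpi\'nski showed that this fails for pairs of rationals if the homogeneous set must be a copy of $\mathbb{Q}$. Big Ramsey degrees measure such failures. A \emph{subcopy} of a structure is a substructure isomorphic to it.

\begin{defn}[\cite{KPT}]
Let $\mathbf A$ be a finite substructure of $\mathbf S$. The \emph{big Ramsey degree} $\BRD(\mathbf A,\mathbf S)$ is the least $t$ such that every finite coloring of the copies of $\mathbf A$ takes at most $t$ values inside some subcopy of $\mathbf S$. It is $\infty$ if there is no such $t$.
\end{defn}

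Devlin \cite{Devlin} proved that the big Ramsey degrees of $\mathbb Q$ are the tangent numbers $1,2,16,272,\dots$. See \cite{HZ} for later developments. We study the branching analogues of $\mathbb Q$.

A \emph{pseudotree} is a partial order $\preceq$ in which the predecessors of each point form a chain and any two points $x,y$ have an infimum $x\wedge y$. The \emph{cones} at $x$ are the classes of $\{y:y\succ x\}$ under the equivalence relation $y\wedge y'\succ x$. The \emph{order} of $x$ is one plus the number of its cones. For nonempty $P\sse\{3,4,\dots,\om\}$, let $\Psi_P$ be the countable pseudotree without a least element in which all orders lie in $P$ and, whenever $x\prec y$, every order in $P$ occurs between $x$ and $y$. Its language consists of $\preceq$, $\wedge$, and a unary predicate for each order. A standard back-and-forth argument shows that $\Psi_P$ is unique and ultrahomogeneous. It is the rooted form of the structure $M_P$ of ramification points of the generalized \Wazewski\ dendrite $W_P$, whose finite Ramsey theory is due to Kwiatkowska \cite{Kw}. We call $\Psi_{\{k+1\}}$ the \emph{$k$-branching} pseudotree. The structure $\Psi_{\{\om\}}$ is the universal homogeneous meet-tree.

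Two earlier results are the starting point of this work.

\begin{thm}[Chodounsk\'y, Eskew, and Weinert, \cite{CEW}]
In $\Psi_{\{3\}}$ and $\Psi_{\{\om\}}$, singletons have big Ramsey degree one, and substructures which are not chains have infinite degree. The two-element chain has degree at least $7$ in $\Psi_{\{3\}}$ and at least $9$ in $\Psi_{\{\om\}}$.
\end{thm}

(The first version of \cite{CEW} has $8$ in place of $9$.)

\begin{thm}[Chodounsk\'y, Dobrinen, and Weinert, \cite{CDW}]
Finite chains have finite big Ramsey degrees in $\Psi_{\{3\}}$, bounded by the number of their diaries. The two-element chain has degree $7$.
\end{thm}

The authors of \cite{CDW} ask about $\Psi_P$ and $M_P$ for the other finite sets $P$. They announce, as future work on $\Psi_{\{3\}}$, the exactness of their bounds and the construction of topological Ramsey spaces; we know of no published proof of either. We settle the problem of degrees for every $P$.

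The \emph{Entringer number} $E(N,i)$ counts the permutations $s_0>s_1<s_2>\cdots$ of $\{0,\dots,N\}$ with $s_0=i$; see \cite{Entringer}.

\begin{thm}[Main Theorem]\label{thm.main}
Let $\emptyset\ne P\sse\{3,4,\dots,\om\}$, and let $\mathbf A$ be a nonempty finite substructure of $\Psi_P$.
\begin{enumerate}
\item $\BRD(\mathbf A,\Psi_P)$ is finite if and only if $\mathbf A$ is a singleton, or $\mathbf A$ is a chain and $P$ is finite.
\item When finite, the degree equals the number of diaries for $\mathbf A$. This is $1$ for a singleton and is given by Theorem \ref{thm.count} for a chain.
\item For $2\le k<\om$, the $n$-element chain in the $k$-branching pseudotree has degree
\begin{equation}\label{eq.main}
\sum_{a=0}^{n-1}\ \sum_{i=0}^{2(n-1-a)}\binom{a+i}{a}(k-1)^a\,k^i\,E\bigl(2(n-1-a),i\bigr).
\end{equation}
\end{enumerate}
\end{thm}

Putting $k=1$ in \eqref{eq.main} gives Devlin's numbers. Part (1) parallels Kwiatkowska's theorem \cite{Kw} that the homeomorphism group of $W_P$ has a metrizable universal minimal flow exactly when $P$ is finite.

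Problem 8.25 of \cite{HK}, which comes from \cite{Boolean}, asks for a Ramsey theorem for the pseudotree that is optimal even where the degrees are infinite. The next theorem provides one for both pseudotrees of \cite{CEW}. In Section \ref{sec.diaries} we assign a diary to each finite set that is \emph{tame}. Chains are always tame, and if $P\sse\{3,\om\}$ then every nonempty finite set is tame.

\begin{thm}\label{thm.optimal}
For every $P$ the following hold.
\begin{enumerate}
\item Every subcopy of $\Psi_P$ contains a set with any prescribed diary.
\item Let $\chi$ be a finite coloring of the finite subsets of $\Psi_P$, and let $\mathcal D$ be a finite set of diaries. Every subcopy contains a further subcopy in which, for each $\Delta\in\mathcal D$, all sets with diary $\Delta$ have the same color.
\end{enumerate}
\end{thm}

By (1), no diary can be omitted and no two diaries can be merged in (2). The finiteness of $\mathcal D$ is also necessary (Remark \ref{rem.finite}). Our last result is infinite-dimensional.

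\begin{thm}\label{thm.space}
If $P\sse\{3,\om\}$, there is a topological Ramsey space of self-embeddings of $\Psi_P$ such that every subcopy contains the image of one of its members.
\end{thm}

The decomposition into rays and the use of oscillation come from \cite{CEW}. Coding trees were introduced in \cite{Dobrinen}. Our diaries extend those of \cite{CDW}, from which we also take the principle that only one branch may change rays at a time. We add nodes which record when a branch leaves a point and when it enters its new ray. With these, each step of the induction follows from the Halpern--\Lauchli\ Theorem, without the forcing used in \cite{CDW}. Topological Ramsey spaces of copies of $\mathbb Q$ were obtained by Dobrinen \cite{SDAP} and, without forcing, by Todorcevic and Unger \cite{TU}.

Section \ref{sec.trees} sets up the coding trees. Section \ref{sec.diaries} defines diaries and outlines the argument. Section \ref{sec.HL} proves the Ramsey theorem for diaries, and Section \ref{sec.main} deduces the three theorems above.

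\section{Coding trees for $\Psi_P$}\label{sec.trees}

Fix $P$. The nodes of our trees are natural numbers, and the usual order $<$ should be read as time. The words \emph{above} and \emph{below} refer to the tree order $\sqsubseteq$ and allow equality. The meet in this order is written $u\sqcap v$.

\begin{defn}
A \emph{coding tree} is a rooted tree $(S,\sqsubseteq)$ on an initial segment of $\om$, in which $u\sqsubset v$ implies $u<v$. Each node has one of four \emph{kinds}.
\begin{enumerate}
\item An \emph{entry} has one child, which is a splitting node or a point.
\item A \emph{splitting node} has a \emph{lower} and an \emph{upper} child, each of which is a splitting node or a point.
\item A \emph{point} has an order $p\in P$, and may have no children. If $p<\om$, its children are entries with distinct \emph{labels} from $\{1,\dots,p-2\}$. If $p=\om$, its children are gates.
\item A \emph{gate} has one child, which is an entry.
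\end{enumerate}
The root is an entry. Splitting nodes and points are called \emph{ray nodes}.
\end{defn}

The \emph{ray} of an entry consists of that entry and all nodes reached from it by repeatedly passing to a child which is a ray node. The leaves of a ray are its points. They are linearly ordered: $x$ \emph{precedes} $y$ if $x$ is above the lower child of $x\sqcap y$. For a ray node $u$, let $R(u)$ be the set of nodes above $u$ in its ray.

For points $x,y$, put $x\preceq y$ if the ray of $x$ contains a point $z\sqsubseteq y$ such that $x$ equals or precedes $z$. This makes the points into a pseudotree. If $x\sqcap y$ is a point, then it is $x\wedge y$. Otherwise it is a splitting node, say with $x$ above its lower child. Then $x\wedge y$ is the point below $x$ in the ray of $x\sqcap y$.

\begin{defn}
An \emph{embedding} $e:S\to S'$ of coding trees is a $<$-increasing injection which preserves kinds and orders and satisfies the following for each node $v$ with parent $u$.
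\begin{enumerate}
\item[(E1)] If $v$ is a gate, then $e(v)$ is a child of $e(u)$.
\item[(E2)] Otherwise $e(v)$ is above the child of $e(u)$ \emph{corresponding} to $v$: the lower one, the upper one, the one with the same label, or the only one, as appropriate.
\item[(E3)] If $v$ is a ray node, then $e(v)$ lies in the ray of $e(u)$.
\end{enumerate}
We write $\Emb(S,S')$ for the set of embeddings.
\end{defn}

\begin{observation}\label{obs.emb}
Embeddings preserve $\sqcap$ and $\wedge$ and are closed under composition. If $e,\rho$ are embeddings into the same tree and $\ran(e)\sse\ran(\rho)$, then $\rho^{-1}e$ is an embedding.
\end{observation}

\begin{proof}
Distinct children of $u$ are sent above distinct children of $e(u)$, so $e$ preserves $\sqcap$. The ray of an entry $v$ is sent into the ray of $e(v)$, so distinct rays go into distinct rays. Hence $e$ preserves and reflects $<$, $\sqsubseteq$, lying in the same ray, being a gate of a given point, and lying above the lower, upper, or $i$-labeled child of a given node. All three assertions follow.
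\end{proof}

We now define one coding tree $\bS$. Its splitting nodes are \emph{wide} or \emph{narrow}. The child of an entry is wide. A wide node has a wide lower child and a narrow upper child. A narrow node has a point as lower child and a wide upper child. Fix $f:\om\to P$ taking each value infinitely often, and give a point the order $f(j)$ if there are $j$ wide nodes below it in its ray. A point of finite order $p$ has $p-2$ children, and a point of order $\om$ has infinitely many. Number the nodes so that:
\begin{enumerate}
\item[(N1)] the parent of each point $x$ is $x-1$;
\item[(N2)] if $u$ has exactly $j$ entries as children, they are $u+1,\dots,u+j$.
\end{enumerate}
These requirements tie the nodes into finite groups. To satisfy them, list the groups in type $\om$, each after the finitely many groups below it. Condition (N1) plays the role of the closeness condition in \cite{TU}.

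The points of each ray of $\bS$ form a dense order without endpoints in which each order $p\in P$ occurs densely. For each child of a point $x$, the points above that child form a cone at $x$. There is exactly one further cone, containing the points which $x$ precedes in its ray. Thus the points of $\bS$ form a copy of $\Psi_P$, and we identify the two.

Let $\cE=\Emb(\bS,\bS)$, and let $\cE_d$ consist of the members of $\cE$ fixing all nodes less than $d$. By Observation \ref{obs.emb}, $\varphi[\Psi_P]$ is a subcopy for each $\varphi\in\cE$.

\section{Diaries and outline of the proof of the Main Theorem}\label{sec.diaries}

\subsection{Diaries}

\begin{defn}
A coding tree is \emph{tame} if each entry $v\neq0$ has parent $v-1$.

Consider a finite tame coding tree in which some points, including all leaves, are designated as \emph{coding nodes}. A non-coding point $z$ is \emph{redundant} if its parent is an entry equal to $z-1$ and its only child is $z+1$. The tree is a \emph{diary} if it has no redundant point. It is a diary \emph{for} $\mathbf A$ if its coding nodes form a copy of $\mathbf A$.
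\end{defn}

In a tame tree a point of finite order has at most one child. For chains and $P=\{3\}$, the non-coding points correspond to the critical nodes of type (d) in \cite{CDW}.

For a nonempty finite $B\sse\Psi_P$, let $\widehat B$ be its downward closure in $(\bS,\sqsubseteq)$. Call $B$ \emph{tame} if no point of finite order has two children in $\widehat B$. Points above distinct children of a point are $\preceq$-incomparable, so chains are tame. If $P\sse\{3,\om\}$, every $B$ is tame, and by (N2) so is the tree $\bS$.

We say that $B$ \emph{has diary} $\Delta$ if some $e\in\Emb(\Delta,\bS)$ maps the coding nodes onto $B$. In that case $\widehat B$ is the downward closure of $\ran(e)$. Since $e$ preserves $\sqcap$, a node with at least two children in $\widehat B$ is the image of a node with at least two children in $\Delta$. In particular $B$ is tame.

\begin{lem}\label{lem.unique}
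Every tame set has exactly one diary.
\end{lem}

\begin{proof}
Let $B$ be tame. Form $\Gamma$ by removing from $\widehat B$ the splitting nodes with only one child in $\widehat B$. After increasing renumbering, $\Gamma$ is a coding tree whose inclusion in $\bS$ is an embedding. It is tame by (N2). Take $B$ as its set of coding nodes.

The \emph{block} of a redundant point $z$ consists of $z-1$ and $z$, together with $z+1$ if that is a gate. By tameness the next node is an entry, and it is the child of the last node of the block. Delete the block, and give this entry the position and the label, if any, of $z-1$. The resulting tree is tame, and its inclusion in $\bS$ is still an embedding. Repeating this produces a diary of $B$.

For uniqueness, let $e$ witness that $B$ has diary $\Delta$. Then $\ran(e)\sse\Gamma$. We show that $\Gamma\setminus\ran(e)$ is the union of the blocks of the redundant points of $\Gamma$. This determines $\ran(e)$, and hence $\Delta$.

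A node of $\Gamma\setminus\ran(e)$ has only one child in $\widehat B$, so it is not a splitting node. It lies below $e(0)$, or between $e(u)$ and $e(v)$ for some $v$ with parent $u$. In the latter case (E1) and (E3) force $v$ to be an entry, so $u=v-1$. Thus the omitted nodes form paths, each leading to the image of an entry $v$ and lying in the time interval $(e(v-1),e(v))$, where $e(-1)=-1$. These intervals are disjoint and miss $\ran(e)$. So each such path is consecutive in $\Gamma$ and is followed immediately by $e(v)$. It is therefore a succession of blocks of redundant points.

It remains to check that no $e(z)$ is redundant in $\Gamma$. Suppose one is. If $u$ is the parent of $z$, then $e(u)$ is the parent of $e(z)$ in $\Gamma$, so $u$ is an entry and $u=z-1$. Also $z$ is non-coding and has exactly one child $v$. If $v$ is an entry, then $v=z+1$ by tameness. If $v$ is a gate, then $e(v)$ immediately follows $e(z)$ in $\Gamma$, so again $v=z+1$. Hence $z$ is redundant in $\Delta$, a contradiction.
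\end{proof}

For $\varphi\in\cE$, a set $B$ is tame if and only if $\varphi[B]$ is, since $\varphi$ preserves $\sqcap$. By Lemma \ref{lem.unique}, the two sets then have the same diary.

\subsection{Outline of the proof}

There are three steps.
\begin{enumerate}
\item[I.] The embeddings of any one diary have the Ramsey property (Theorem \ref{thm.milliken}). This gives the upper bounds.
\item[II.] Every subcopy contains $\varphi[\Psi_P]$ for some $\varphi\in\cE$ (Proposition \ref{prop.persist}). Thus every diary persists, which gives the lower bounds.
\item[III.] The diaries for a chain can be counted when $P$ is finite (Theorem \ref{thm.count}). Infinite families of diaries account for the infinite degrees.
\end{enumerate}

\section{A Halpern--\Lauchli\ variant and a Milliken theorem for tame trees}\label{sec.HL}

\subsection{Building embeddings}\label{subsec.build}

For a coding tree $S$ and an integer $w\ge-1$, let $F_S(w)$ be the set of ray nodes greater than $w$ whose parent is at most $w$. This is a finite antichain. Write $F(w)$ for $F_{\bS}(w)$. If $t>w$ is a ray node of $\bS$ and the entry of its ray is at most $w$, let $t|w$ be the unique member of $F(w)$ below $t$.

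By (N1), the only possible point in $F(w)$ is $w+1$. If $g\le w$ is a splitting node of $\bS$, then $R(g)\cap F(w)$ contains a splitting node, as one sees by following upper children.

We shall build embeddings $e:S\to\bS$ by the following recursion. Before step $k$, the values $e(0),\dots,e(k-1)$ are known and each $v\in F_S(k-1)$ has a \emph{marker} $\mu(v)$. This is a splitting node in $R(v')$, where $v'$ is the child corresponding to $v$ of the image of the parent of $v$. At step $k$ we choose $e(k)>e(k-1)$ from the following infinite set of \emph{candidates}:
\begin{itemize}
\item for a splitting node $k$, the wide nodes in $R(\mu(k))$;
\item for a point $k$, the points of the same order in $R(\mu(k))$;
\item for a gate $k$ with parent $u$, the children of $e(u)$;
\item for an entry $k$ with parent $u$, the entries above the corresponding child of $e(u)$; for $k=0$, all entries.
\end{itemize}
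If $k$ is an entry or a splitting node, its children receive the corresponding children of $e(k)$ as markers. At any time we may \emph{advance} a marker $\mu(v)$, replacing it by any splitting node in $R(\mu(v))$.

Every run of this recursion yields an embedding, and $e(v)$ lies above every value that $\mu(v)$ has taken. In particular, every coding tree embeds into $\bS$. If $S=\bS$ and $d$ is not a point, we may start at step $d$, with the identity on the earlier nodes and $\mu(t)=t$ for $t\in F(d-1)$. The result is then in $\cE_d$.

\subsection{A Halpern--\Lauchli\ variant}

We use the somewhere dense form of the Halpern--\Lauchli\ Theorem. It is obtained from the strong subtree form \cite[Theorem 3.2]{Todorcevic} by keeping the first two levels.

\begin{thm}[\cite{HL}]\label{thm.HL}
Let $T_1,\dots,T_m$ be finitely branching rooted trees of height $\om$ without leaves, and finitely color $\bigcup_j\prod_iT_i(j)$, where $T_i(j)$ is the $j$-th level. There are $k<l$, nodes $u_i\in T_i(k)$, and sets $D_i\sse T_i(l)$ such that each child of $u_i$ has an extension in $D_i$ and $\prod_iD_i$ is monochromatic.
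\end{thm}

Let $m\ge0$, let $s_1,\dots,s_m$ be pairwise incomparable splitting nodes of $\bS$, and let $\gamma$ be a finite coloring of $\om^{m+1}$. Given splitting nodes $u_i\in R(s_i)$, a \emph{grid over $\vec u$} is a sequence of finite sets $G_i\sse R(u_i)$ of splitting nodes. A number $w$ \emph{solves the grid in color $\varepsilon$} if one can choose splitting nodes $g^*\in R(g)\cap F(w)$, for $g\in\bigcup_iG_i$, such that
\[
\gamma(w,g_1^*,\dots,g_m^*)=\varepsilon\quad\text{whenever } g_1\in G_1,\dots,g_m\in G_m.
\]

\begin{lem}\label{lem.HL}
Let $\cQ$ be a nonempty family of infinite subsets of $\om$. There are $K\in\cQ$, a color $\varepsilon$, and splitting nodes $u_i\in R(s_i)$ with the following property. For every $K'\in\cQ$ with $K'\sse K$, every grid over $\vec u$ is solved in color $\varepsilon$ by infinitely many $w\in K'$.
\end{lem}

\begin{proof}
We adapt the familiar argument of passing to a sparse set of levels; compare \cite[Chapter 3]{Todorcevic} and \cite{TU}. Suppose the lemma fails. We choose $K_0\supseteq K_1\supseteq\cdots$ in $\cQ$ and $w_0<w_1<\cdots$ with $w_j\in K_j$. Begin with any $K_0$, any $w_0\in K_0$ exceeding all $s_i$, and splitting nodes $s_i'\in R(s_i)\cap F(w_0)$.

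Given $K_j$ and $w_j$, let $T_i(j)$ be the set of splitting nodes in $R(s_i')\cap F(w_j)$. There are finitely many pairs $(\vec u,\varepsilon)$ with $\vec u\in\prod_iT_i(j)$. Apply the failure of the lemma to each in turn, shrinking the current member of $\cQ$ each time. This gives $K_{j+1}\sse K_j$ and grids $G(j,\vec u,\varepsilon)$ over $\vec u$, each having only finitely many solutions of color $\varepsilon$ in $K_{j+1}$. Choose $w_{j+1}\in K_{j+1}$ greater than $w_j$, all these solutions, and all nodes of these grids.

The disjoint union of the levels $T_i(j)$, ordered by $\sqsubseteq$ between levels, is a finitely branching rooted tree without leaves. Color $\vec t\in\prod_iT_i(j)$ by $\gamma(w_j,\vec t\,)$. Take $k<l$, $\vec u$, and $D_i$ from Theorem \ref{thm.HL}, which is trivial for $m=0$, and let $\varepsilon$ be the color obtained.

Let $g$ belong to the $i$-th set of $G(k,\vec u,\varepsilon)$. Since $g<w_{k+1}$, there is a splitting node in $R(g)\cap F(w_{k+1})$. It is a child of $u_i$ in $T_i$, so it has an extension $g^*\in D_i$. Hence $w_l$ solves $G(k,\vec u,\varepsilon)$ in color $\varepsilon$. But $w_l\in K_{k+1}$ and $w_l\ge w_{k+1}$, contrary to the choice of $w_{k+1}$.
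\end{proof}

\subsection{A Milliken theorem for tame trees}

Let $\Delta$ be a finite or infinite coding tree, $e\in\Emb(\Delta,\bS)$, and $n\le|\Delta|$ finite. The \emph{$n$-approximation} $r_n(e)$ is the function on $\{0,\dots,n-1\}\cup F_\Delta(n-1)$ given by
\[
r_n(e)(v)=\begin{cases}e(v)&\text{if }v<n,\\ e(v)|e(n-1)&\text{if }v\in F_\Delta(n-1).\end{cases}
\]
It has \emph{length} $n$ and \emph{depth} $e(n-1)+1$; the empty function $r_0(e)$ has depth $0$. There are finitely many approximations of each depth. Approximations are injective, because distinct members of $F_\Delta(n-1)$ have meet less than $n$.

Let $r_n(e)$ have depth $d$, and let $\varphi\in\cE$. If $t=e(v)|(d-1)$, then $\varphi(t)$ is below $\varphi e(v)$ and greater than $\varphi(d-1)$. Therefore
\begin{equation}\label{eq.comp}
r_n(\varphi e)=r_d(\varphi)\circ r_n(e).
\end{equation}
Also, $\varphi\in\cE_d$ if and only if $r_d(\varphi)$ is an identity map, and in that case $r_n(\varphi e)=r_n(e)$.

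\begin{lem}[Pigeonhole]\label{lem.pigeon}
Let $\Delta$ be tame, $n<|\Delta|$, and let $a$ be an $n$-approximation of depth $d$. For every finite coloring $\chi$ of the $(n+1)$-approximations, there is $\psi\in\cE_d$ such that $\chi(r_{n+1}(\psi e))$ is the same for all $e$ with $r_n(e)=a$.
\end{lem}

\begin{proof}
Throughout, $e$ ranges over the embeddings with $r_n(e)=a$.

Suppose first that $d$ is a point. By (N1) it is the lower child of $d-1=e(n-1)$. So $e$ maps the lower child of $n-1$ into $R(d)=\{d\}$. This child must be $n$, and $e(n)=d$. For every other $v\in F_\Delta(n-1)$ we have $a(v)>d$, so $e(v)|d=a(v)$. Thus $a$ determines $r_{n+1}(e)$, and the identity serves as $\psi$.

Now suppose $d$ is not a point, so that $F(d-1)$ consists of splitting nodes. List $F_\Delta(n-1)\setminus\{n\}$ as $v_1,\dots,v_m$, and put $s_i=a(v_i)$. The approximation $r_{n+1}(e)$ is determined by the tuple
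\[
\bigl(e(n),\ e(v_1)|e(n),\ \dots,\ e(v_m)|e(n)\bigr).
\]
So $\chi$ induces a coloring of these tuples, which we extend arbitrarily to a finite coloring $\gamma$ of $\om^{m+1}$. Define a set $N$ and a family $\cQ$ as follows.

\underline{Case 1}: $n$ is a ray node. Put $b=a(n)$, and let $N$ be the set of nodes in $R(b)$ with the same kind and order as $n$. For each splitting node $y\in R(b)$, let $K(y)$ be the set of candidates for such a node when its marker is $y$. Let $\cQ$ consist of these sets $K(y)$.

\underline{Case 2}: $n$ is an entry. If $n=0$, put $b=0$. Otherwise the parent of $n$ is $n-1$ by tameness, and we let $b$ be the child of $d-1$ corresponding to $n$. Let $K(y)$ be the set of entries above $y$. Put $N=K(b)$ and $\cQ=\{K(y):y\sqsupseteq b\}$.

\underline{Case 3}: $n$ is a gate with parent $u$. Let $N$ be the set of children of $a(u)$ which are at least $d$, and put $\cQ=\{N\}$.

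In each case $e(n)\in N$, all members of $N$ are at least $d$, and $N$ misses every $R(s_i)$. Take $K$, $\varepsilon$, and $\vec u$ from Lemma \ref{lem.HL}. We build $\psi\in\cE_d$ by the recursion of Subsection \ref{subsec.build}. First advance the marker of each $s_i$ to $u_i$. In Case 1, where $K=K(y)$, also advance the marker of $b$ to $y$. At steps $k\notin N$ make any permitted choice.

At a step $k\in N$, there is a set $K'\in\cQ$ of candidates with $K'\sse K$. In Case 1 take $K(\mu(k))$. In Case 2 take $K$ if $k=b$, and otherwise take the set of all candidates, which lie above $\psi(b)\in K$. In Case 3 take $N$. The sets
\[
G_i=\{\mu(t):t\in F(k-1)\cap R(s_i)\}
\]
form a grid over $\vec u$. Let $\psi(k)\in K'$ be a solution in color $\varepsilon$ greater than all earlier values of $\psi$. Advance each marker $g$ in the grid to the node $g^*$ supplied by this solution.

To verify that $\psi$ works, fix $e$, and put $k=e(n)$ and $t_i=e(v_i)|k$. Then $t_i\in R(s_i)$. The parent of $t_i$ is in $R(s_i)$ or is less than $d$, so it differs from $k$. Hence $t_i\in F(k-1)$, and at step $k$ its marker was advanced to some $g_i^*\in F(\psi(k))$. Since $g_i^*\sqsubseteq\psi(t_i)\sqsubseteq\psi e(v_i)$, we get $\psi e(v_i)|\psi(k)=g_i^*$. The tuple of $\psi e$ is thus $(\psi(k),g_1^*,\dots,g_m^*)$, which has color $\varepsilon$.
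\end{proof}

\begin{thm}\label{thm.milliken}
Let $\Delta$ be tame, let $k\le n\le|\Delta|$ with $n$ finite, and let $a$ be a $k$-approximation of depth $d$. For every finite coloring $\chi$ of the $n$-approximations, there is $\varphi\in\cE_d$ such that $\chi(r_n(\varphi e))$ is the same for all $e$ with $r_k(e)=a$.

In particular, if $\Delta$ is finite, each finite coloring of $\Emb(\Delta,\bS)$ is constant on $\varphi\circ\Emb(\Delta,\bS)$ for some $\varphi\in\cE$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=k$ being trivial. Let $\chi$ color the $(n+1)$-approximations. List $\{r_n(e):r_k(e)=a\}$ as $a_0,a_1,\dots$, with depths $d\le d_0\le d_1\le\cdots$.

Let $\varphi_0$ be the identity. Given $\varphi_j$, the coloring $r_{n+1}(e)\mapsto\chi(r_{n+1}(\varphi_je))$ is well defined by \eqref{eq.comp}. Apply Lemma \ref{lem.pigeon} to it and $a_j$, obtaining $\psi_j\in\cE_{d_j}$ and a constant value $\varepsilon_j$. Put $\varphi_{j+1}=\varphi_j\psi_j$. If the list is finite, let $\varphi'$ be the last of these maps. Otherwise $d_j\to\infty$, so the $\varphi_j$ converge pointwise to some $\varphi'\in\cE_d$.

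Suppose $r_n(e)=a_j$ and $l>j$. Then $\varphi_le=\varphi_j\psi_je'$, where $e'=\psi_{j+1}\cdots\psi_{l-1}e$ also has $n$-approximation $a_j$. So $\chi(r_{n+1}(\varphi_le))=\varepsilon_j$. An approximation depends on finitely many values of the embedding, so $\chi(r_{n+1}(\varphi'e))=\varepsilon_j$ as well.

The induction hypothesis for the coloring $a_j\mapsto\varepsilon_j$ gives $\varphi''\in\cE_d$, and $\varphi=\varphi'\varphi''$ is as required. For the last assertion take $k=0$ and $n=|\Delta|$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec.main}

\subsection{Persistence of diaries}

The next proposition refines the construction in \cite{CEW} of subcopies which respect rays.

\begin{prop}\label{prop.persist}
Every subcopy $X$ of $\Psi_P$ contains $\varphi[\Psi_P]$ for some $\varphi\in\cE$.
\end{prop}

\begin{proof}
Call a splitting node $u$ \emph{large} if $|X\cap R(u)|\ge2$. Call a child of a point of $X$ \emph{active} if some point of $X$ is above it. We need four facts.

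(a) \emph{If $u$ is large, then $X\cap R(u)$ is densely ordered and has infinitely many points of each order.} Indeed, any point $\preceq$-between two points of $R(u)$ is in $R(u)$, and $X\cong\Psi_P$.

(b) \emph{If $u$ is large, then infinitely many nodes of $R(u)$ have two large children.} It suffices to find one, since the argument can be repeated above its children. Suppose there is none, and consider the $\sqcap$-meet of $X\cap R(u)$. One of its children has exactly one member of $X\cap R(u)$ above it, and this member is the first or the last. Discard it and pass to the other child, which is large. After three rounds we have discarded two adjacent points from the same end, contradicting (a).

(c) \emph{If $x\in X$ has finite order, all its children are active. If it has order $\om$, infinitely many are.} The cones of $X$ at $x$ are the nonempty traces of the cones of $\Psi_P$ at $x$, and the two structures have equally many cones there.

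(d) \emph{Above each active node there are infinitely many entries whose rays contain a large node.} Let $v$ be an active child of $x\in X$, and take $y\in X$ above $v$. Infinitely many $z\in X$ satisfy $x\prec z\prec y$. They lie above $v$, in the finitely many rays meeting the path to $y$. Two of them share a ray, and their $\sqcap$-meet is large. To obtain further entries, repeat the argument with an active child of one of these two points.

Now run the recursion of Subsection \ref{subsec.build}, keeping all markers large. Send splitting nodes to nodes with two large children; such nodes are wide. Send points into $X$ and gates to active gates. Send each entry to an entry whose ray contains a large node, and advance the new marker to that node. By (a)--(d), infinitely many such candidates exist at every step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.optimal}]
Let $X$ be a subcopy, and take $\varphi_0\in\cE$ with $\varphi_0[\Psi_P]\sse X$. Every diary embeds into $\bS$, and composing with $\varphi_0$ gives (1).

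For (2), let $\mathcal D=\{\Delta_1,\dots,\Delta_N\}$. For $j=1,\dots,N$, color $e\in\Emb(\Delta_j,\bS)$ by the $\chi$-color of the image of the coding nodes under $\varphi_0\cdots\varphi_{j-1}e$, and take $\varphi_j$ from Theorem \ref{thm.milliken}. Put $\varphi=\varphi_0\cdots\varphi_N$. A subset of $\varphi[\Psi_P]$ with diary $\Delta_j$ is the $\varphi$-image of a set with diary $\Delta_j$. It is therefore the image of the coding nodes under a member of $\varphi_0\cdots\varphi_j\circ\Emb(\Delta_j,\bS)$. All such sets have the same color.
\end{proof}

\subsection{Counting the diaries of a chain}

An \emph{$n$-skeleton} is a finite rooted tree on an initial segment of $\om$ with the following properties.
\begin{itemize}
\item Children are greater than their parents.
\item Each node is a leaf, is unary, or is binary with a lower and an upper child. Exactly $n$ nodes are not binary.
\item All unary nodes lie on the \emph{spine}, the maximal path $v_0\sqsubset\cdots\sqsubset v_h$ from the root which never passes to a lower child.
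\end{itemize}
List the non-binary nodes by going up the spine. At a binary spine node, list the leaves above its lower child, from lower to upper. At any other spine node, list the node itself.

Suppose $P$ is finite. Put $\delta=1$ if $\om\in P$ and $\delta=0$ otherwise, and define
\begin{gather*}
\kappa=1+\delta+\sum_{p\in P,\ p<\om}(p-2),\qquad \alpha_0=1,\qquad\beta_0=0,\\
\alpha_{g+1}=\kappa(\alpha_g+\beta_g),\qquad\beta_{g+1}=\delta(\alpha_g+2\beta_g).
\end{gather*}
Let $\mathbf C$ be a chain whose points have orders $p_1,\dots,p_n$, in $\prec$-increasing order. Give the $j$-th non-binary node of an $n$-skeleton the order $p_j$. The \emph{weight} of the skeleton is $\prod_{i<h}w_i$, where, with $g=v_{i+1}-v_i$,
\[
w_i=\begin{cases}
\alpha_g&\text{if $v_i$ is binary},\\
\beta_g&\text{if $v_i$ is unary of order $\om$},\\
(p-2)\alpha_g/\kappa&\text{if $v_i$ is unary of order $p<\om$}.
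\end{cases}
\]

\begin{thm}\label{thm.count}
If $P$ is finite, the number of diaries for $\mathbf C$ is the sum of the weights of the $n$-skeletons. In particular, it is finite.
\end{thm}

\begin{proof}
Let $\Delta$ be a diary for $\mathbf C$. Its $\preceq$-greatest coding node $x$ is a leaf; call the path to $x$ the spine of $\Delta$. Every leaf $y$ satisfies $y\preceq x$, so the entry of its ray is on the spine. Hence all entries lie on the spine, and so do all gates and all points with children. The spine never passes to a lower child, since a leaf above the upper sibling would not be $\preceq x$. Conversely, these properties imply that the coding nodes form a chain.

Keeping only the splitting and coding nodes, and renumbering, therefore gives an $n$-skeleton, with its non-binary nodes listed in $\prec$-increasing order. All deleted nodes were on the spine, where the tree order agrees with time. So $\Delta$ is determined by its skeleton together with the word of deleted nodes, with their orders and labels, in each gap between consecutive skeleton nodes. Nothing is deleted after $v_h$. Only the root entry comes before $v_0$, since otherwise node $1$ of $\Delta$ would be redundant.

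Call a \emph{turn} a non-coding point followed immediately by its entry, or by its gate and that gate's entry. There are $\kappa-1$ possible turns. Write $o$ for a non-coding point of order $\om$ whose gate comes in a later gap; this is available only if $\delta=1$. Tameness says that each gate, and each non-leaf point of finite order, is followed at once by its entry. The absence of redundant points says that no turn immediately follows an entry.

Say that the spine is in state $\mathsf R$ if its latest node is an entry or a splitting node, and in state $\mathsf W$ if its latest node is a point of order $\om$. A gap begins in one of these states, or directly after a spine coding node of finite order. Here is the complete list of permitted words.
\[
\begin{array}{l|l|l}
\text{start}&\text{ending in }\mathsf R&\text{ending in }\mathsf W\\ \hline
\mathsf R&\text{empty, or (turn)}&(o)\text{, or (turn, }o)\\
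\mathsf W&\text{(gate, entry)}&\text{empty, or (gate, entry, }o)\\
\text{order }p<\om&\text{(labeled entry)}&\text{(labeled entry, }o)
\end{array}
\]
Skeleton nodes off the spine do not change the state, and the state must be $\mathsf R$ just before each $v_i$. By induction on $g$, distinguishing the word in the first gap, the number of ways to fill $g$ consecutive gaps and end in $\mathsf R$ is $\alpha_g$ from state $\mathsf R$, and $\beta_g$ from state $\mathsf W$. From a point of finite order $p$ it is $(p-2)(\alpha_{g-1}+\beta_{g-1})=(p-2)\alpha_g/\kappa$. The choices along different edges of the skeleton's spine are independent, so the weight counts the diaries with that skeleton. Finally, an $n$-skeleton has at most $2n-1$ nodes, so there are finitely many.
\end{proof}

\subsection{The degrees}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Lemma \ref{lem.unique} and Theorem \ref{thm.optimal}(1), any $N$ distinct diaries for $\mathbf A$ give a finite coloring with $N$ colors that occur in every subcopy. So the degree is at least the number of diaries. If $\mathbf A$ is a chain, all its copies are tame, and Theorem \ref{thm.optimal}(2) gives the reverse inequality. A singleton has just one diary, an entry followed by a point. With Theorem \ref{thm.count}, this gives the asserted finite values.

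Next, suppose that $\mathbf A'\sse\mathbf A$ and $\BRD(\mathbf A,\Psi_P)=t<\infty$. Given a finite coloring of the copies of $\mathbf A'$, color each copy of $\mathbf A$ by the set of colors occurring inside it. By ultrahomogeneity, each copy of $\mathbf A'$ in a subcopy extends there to a copy of $\mathbf A$. Hence $\BRD(\mathbf A',\Psi_P)\le 2^{|\mathbf A|}t$. To finish (1) and (2), it is therefore enough to find infinitely many diaries in two cases.

The first is a two-element chain when $P$ is infinite. Take an entry followed by a splitting node whose lower child is a coding leaf. Let the upper child begin a turn, followed by the second coding leaf. The point of the turn can have any order in $P$.

The second is $\{x\wedge y,x,y\}$ with $x,y$ incomparable. Here we use the oscillation patterns of \cite{CEW}. Take an entry $0$ and a splitting node $1$, whose lower child $2$ is a coding node followed by its entry, or by its gate and entry. Two branches are now open, one at the upper child of $1$ and one above $2$. Add $2j$ turns to them alternately, beginning with the former, and end each with a coding leaf. No turn immediately follows an entry on its own branch, so this is a diary $\Delta_j$. The $\wedge$-meet of its leaves is the node $2$, and the orders of the three coding nodes can be prescribed freely.

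For (3), let $P=\{k+1\}$. Then $\kappa=k$ and $\alpha_g=k^g$, so a skeleton with $a$ unary nodes has weight $(k-1)^ak^{i}$, where $i=v_h-a$. Deleting the unary nodes leaves an increasingly numbered full binary tree on $\{0,\dots,2(n-1-a)\}$ whose spine ends at $i$. Conversely, the unary nodes can be interleaved with the first $i$ nodes of such a tree in $\binom{a+i}{a}$ ways, and their times determine their places on the spine.

Read such a binary tree recursively in the order lower subtree, root, upper subtree. This gives a bijection with the permutations $s_0>s_1<\cdots<s_{2(n-1-a)}$ ending in $i$; its inverse splits a permutation at its least entry. By reversal there are $E(2(n-1-a),i)$ of these. This proves \eqref{eq.main}.
\end{proof}

\begin{rem}\label{rem.finite}
Theorem \ref{thm.optimal}(2) fails for $\mathcal D=\{\Delta_j:j<\om\}$. Color a tame set according to whether its $<$-least member is less than the size of its diary. The $\Delta_j$ have embeddings with a common value at the node $2$, and each also has embeddings with arbitrarily large values there. So for every $\varphi\in\cE$ and all large $j$, both colors occur on sets with diary $\Delta_j$ inside $\varphi[\Psi_P]$.
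\end{rem}

\begin{rem}
Suppose the predicates for orders are dropped and $P$ has a largest element $q$, as it does when $P$ is finite. Then $\Psi_P$ and $\Psi_{\{q\}}$ embed into each other and so have the same big Ramsey degrees. The Main Theorem thus covers this convention too.
\end{rem}

The unrooted structure $M_P$ is the set $\Psi_P$ with the order predicates and the median $m(x,y,z)$, the greatest of the three pairwise meets. It is ultrahomogeneous \cite{Kw}.

\begin{cor}
In every $M_P$, singletons have big Ramsey degree one, and all finite substructures with at least two points have infinite degree.
\end{cor}

\begin{proof}
Subcopies of $\Psi_P$ are subcopies of $M_P$, which settles singletons. Let $X$ be a subcopy of $M_P$ and $x\in X$. The relation $m(x,y,z)\ne x$ divides $X\setminus\{x\}$ into at least three classes, so some class $Y$ is the trace of a cone at $x$. On $Y$ we have $y\wedge z=m(x,y,z)$. Thus $Y$ is closed under $\wedge$, and it inherits from $X$ the defining properties of $\Psi_P$.

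Make the node $2$ of $\Delta_j$ non-coding. This gives infinitely many diaries of pairs with prescribed orders, and all of them occur in $Y$. So pairs have infinite degree in $M_P$. This passes to larger substructures as in the preceding proof.
\end{proof}

\subsection{Short chains}

There are three $2$-skeletons. Two have a binary root and weights $\alpha_1$ and $\alpha_2$. The third has a unary root, and its weight is $p_1-2$ if $p_1<\om$ and $1$ otherwise.

\begin{cor}
The two-element chain has big Ramsey degree $k^2+2k-1$ in the $k$-branching pseudotree, and exactly $9$ in $\Psi_{\{\om\}}$.
\end{cor}

The rows $N=0,2,4,6$ of the Entringer numbers are
\[
(1),\qquad(0,1,1),\qquad(0,2,4,5,5),\qquad(0,16,32,46,56,61,61).
\]
For $k=2$, formula \eqref{eq.main} gives $140+16+1=157$ when $n=3$, and $7280+616+30+1=7927$ when $n=4$. For $P=\{\om\}$ we have $(\alpha_1,\dots,\alpha_4)=(2,6,20,68)$ and $(\beta_1,\beta_2)=(1,4)$. The $3$-skeletons with zero, one, and two unary nodes then contribute $352+24+1=377$.

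\subsection{A topological Ramsey space}

Assume $P\sse\{3,\om\}$, so that $\bS$ is tame. For $A,B\in\cE$, write $A\le B$ if $A=Be$ for some $e\in\cE$. By Observation \ref{obs.emb}, this means $\ran(A)\sse\ran(B)$. From now on we use only the approximations $r_n$ for which $n$ is not a point. Their depths are not points either, by the first case in the proof of Lemma \ref{lem.pigeon}.

For $a$ of length $n$, put $[a,B]=\{A\le B:r_n(A)=a\}$. These sets generate the \emph{Ellentuck topology}. To say that $(\cE,\le,r)$ is a \emph{topological Ramsey space} means the following. If $\mathcal X\sse\cE$ has the Baire property in this topology and $[a,B]\neq\emptyset$, then for some $A\in[a,B]$ the set $[a,A]$ is contained in or disjoint from $\mathcal X$. If $\mathcal X$ is meager, the second alternative can be achieved.

The Abstract Ellentuck Theorem \cite[Theorem 5.4]{Todorcevic} gives this conclusion if the space is closed as a set of sequences of approximations and the following axioms hold.
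\begin{enumerate}
\item[\textbf{A.1}] $r_0$ is always empty, approximations separate members, and each approximation determines its length and all shorter approximations.
\item[\textbf{A.2}] There is a quasi-order $\le_{\rm fin}$ on approximations in which each has finitely many predecessors. We have $A\le B$ exactly when each approximation of $A$ is $\le_{\rm fin}$ some approximation of $B$. If $a\le_{\rm fin}b$, each initial approximation of $a$ is $\le_{\rm fin}$ some initial approximation of $b$.
\end{enumerate}
In the other two axioms, $d$ is least with $a\le_{\rm fin}r_d(B)$.
\begin{enumerate}
\item[\textbf{A.3}] $[a,B']\ne\emptyset$ for all $B'\in[r_d(B),B]$. If $A\le B$ and $[a,A]\ne\emptyset$, then $[a,B']\sse[a,A]$ for some such $B'$.
\item[\textbf{A.4}] Every two-coloring of the one-step extensions of $a$ is constant on those arising from $[a,B']$, for some $B'\in[r_d(B),B]$.
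\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm.space}]
Members of $\cE$ are determined by their action on points, so we may regard them as self-embeddings of $\Psi_P$. By Proposition \ref{prop.persist}, it remains to verify the hypotheses above.

Axiom \textbf{A.1} is immediate. The space is closed because each approximation, and each clause in the definition of an embedding, involves finitely many values. Put $a\le_{\rm fin}b$ if $a=b\circ c$ for an approximation $c$ whose depth is the length of $b$. If each approximation of $A$ is $\le_{\rm fin}$ one of $B$, then $\ran(A)\sse\ran(B)$, so $A\le B$. The rest of \textbf{A.2} follows from \eqref{eq.comp} and the finiteness of the set of approximations of each depth.

Let $a=r_d(B)\circ c$, where $c$ has length $n$ and depth $d$. By \eqref{eq.comp} and injectivity, $[r_d(B),B]=B\circ\cE_d$, and
\[
[a,B\psi]=\{B\psi e:e\in\cE,\ r_n(e)=c\}\qquad(\psi\in\cE_d).
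\]
This proves the first part of \textbf{A.3}. It also reduces \textbf{A.4} to Theorem \ref{thm.milliken} with $\Delta=\bS$.

For the second part of \textbf{A.3}, choose $B\rho\in[a,A]$, so that $r_n(\rho)=c$. It suffices to find $\psi\in\cE_d$ with $\ran(\psi e)\sse\ran(\rho)$ whenever $r_n(e)=c$. If $n=0$, take $\psi=\rho$. Otherwise let $Z$ be the upward closure of the nodes $c(v)$, $v\in F(n-1)$, together with those gates and entries which are at least $d$ and have a parent $\rho(u)$ with $u<n$.

If $r_n(e)=c$, then $e(k)\in Z$ for every $k\ge n$. To see this, let $v$ be the least node below $k$ with $v\ge n$, and let $u<n$ be its parent. If $v$ is a ray node, then $e(v)\sqsupseteq c(v)$. If $v$ is a gate, then $e(v)\ge d$ is a child of $\rho(u)$. If $v$ is an entry, then $u=n-1$, and $e(v)$ is above a child of $\rho(u)=d-1$.

Build $\psi\in\cE_d$ by the recursion of Subsection \ref{subsec.build}, keeping the values and markers of the nodes of $Z$ inside $\ran(\rho)$. Begin by advancing the marker of each $c(v)$ to $\rho(v)$, which is a splitting node because $n$ is not a point. At a step $k\in Z$, the candidates are defined from a marker or from the image of a parent, and this node has the form $\rho(y)$. The map $\rho$ sends the candidates defined from $y$ to candidates defined from $\rho(y)$. Choose a sufficiently large one of these, $\psi(k)=\rho(w)$, and advance any new markers to the $\rho$-images of the corresponding children of $w$. Then $\psi[Z]\sse\ran(\rho)$. Since $\psi e(k)=\rho(k)$ for $k<n$, this $\psi$ is as required.
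\end{proof}

\subsection{Further directions}

If $P$ contains a finite order greater than $3$, some finite sets are not tame. The Main Theorem shows that the substructures they generate have infinite degree, but Theorem \ref{thm.optimal} does not describe their colorings. We leave such a description open. We also do not treat the second half of \cite[Problem 8.25]{HK}, which asks for a general notion of big Ramsey structure for infinite degrees and its counterpart in topological dynamics.

\end{document}
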